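\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{algo}{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vbl}{\mathsf{vbl}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\on}{\mathsf{on}}
\newcommand{\off}{\mathsf{off}}
\newcommand{\md}{\mathsf{mid}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\Clean}{\mathsf{Clean}}
\newcommand{\Repair}{\mathsf{Repair}}
\DeclareMathOperator{\df}{def}

\title{A Staircase of Counting and Sampling Lov\'asz Local Lemmas}
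\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A constraint satisfaction problem (CSP) has solutions when $pD\lesssim1$, but approximately counting them requires $pD^2\lesssim 1$. We determine how well one can count and sample between these thresholds for \emph{linear} CSPs, in which two constraints share at most one variable. The constraints, widths and domain sizes are arbitrary.

Write the fraction of satisfying assignments as $\e^{-R}$. For every integer $t\ge2$, in the regime
\[
pD^{1+1/t}\lesssim 1,
\]
we approximate $R$ within a factor $t+\varepsilon$ in deterministic polynomial time. We also sample a solution whose entropy is within $(t+\varepsilon)R$ of that of an unconstrained random assignment. Both guarantees are optimal under the Unique Games Conjecture. Under $pD^{\alpha}\le1$, the best factor is $\lceil 1/(\alpha-1)\rceil$ between consecutive jumps, which occur at $\alpha=2,\frac32,\frac43,\dots$. The known counting threshold is thus the first of infinitely many computational thresholds, and they accumulate at the existence threshold.
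\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a constraint satisfaction problem (CSP) in which a uniformly random assignment violates each constraint with probability at most $p$, and each constraint shares variables with at most $D$ others. The Lov\'asz local lemma~\cite{EL75} says that a solution exists if
\begin{equation}\label{eq:lll}
\e p(D+1)\le1.
\end{equation}
This condition is essentially tight~\cite{She85}, and the Moser--Tardos algorithm finds a solution whenever it holds~\cite{Mos09,MT10}.

Counting and sampling solutions is harder. Unless $\mathbf{NP}=\mathbf{RP}$, both tasks require $pD^2\lesssim1$~\cite{BGG19,GGW23}. A line of work starting with Moitra~\cite{Moi19} approached this bound from the algorithmic side. Wang and Yin~\cite{WY24} reached the exponent $2+o(1)$ for atomic constraints over large domains. Liu, Wang, Yin, Zhang and Zhou~\cite{LWY26} then treated all CSPs with $4\e p(D+1)^2\le1$; see also~\cite{Ach26,JMP26}.

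This leaves most of the local lemma regime on the hard side, and little is known about algorithms there. Write the fraction of satisfying assignments as $\e^{-R}$. The local lemma gives $R=O(W)$, where $W$ is the expected number of violated constraints, and there are related bounds on the entropy of the Moser--Tardos output~\cite{HS17,Ili18}. However, $W$ can exceed $R$ by a power of $D$. For example, put variables with domain $[q]$ on the vertices of $K_{\Delta,\Delta}$, and forbid adjacent variables from both taking the value $1$. Then $W=\Delta^2/q^2$, while $R\le\Delta/(q-1)$.

In probabilistic combinatorics, $R$ is the rate of a non-existence probability. Its asymptotics have been studied for independent sets in hypergraphs under degree and codegree hypotheses~\cite{KS23,JPPS26,KP26}. Here we ask the worst-case computational question.

\begin{center}
\emph{How well can one count and sample between $pD^2\approx1$ and $pD\approx1$?}
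\end{center}

\subsection{Our results}

We answer this question for linear CSPs. The best guarantee is a step function of the exponent of $D$, and it takes every positive integer value.

A CSP formula $\Phi=(V,\cQ,\cC)$ has $n$ variables. Variable $v$ has a domain $Q_v$ of size $q_v$, and $\cQ=\prod_vQ_v$. A constraint $c\in\cC$ has a nonempty scope $\vbl(c)$ and a nonempty set $F_c$ of \emph{forbidden} assignments to that scope. The input lists the sets $F_c$ and gives the sizes $q_v$ in binary. Let $\cP$ be the uniform distribution on $\cQ$. We use three parameters:
\begin{itemize}
\item the \emph{width} $k=\max_c|\vbl(c)|$;
\item the \emph{violation probability} $p=\max_c\cP[c\text{ is violated}]$;
\item the \emph{dependency degree} $D$, the largest number of other constraints whose scopes meet a given scope. We assume $D\ge1$.
\end{itemize}
The formula is \emph{atomic} if every $F_c$ is a singleton. It is \emph{linear} if $|\vbl(c)\cap\vbl(c')|\le1$ for all $c\ne c'$.

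Let $Z_\Phi$ be the number of solutions. For a distribution $\nu$ on solutions, with Shannon entropy $H(\nu)$ in nats, put
\[
R_\Phi=\ln\frac{|\cQ|}{Z_\Phi},\qquad \df(\nu)=\ln|\cQ|-H(\nu).
\]
The \emph{entropy deficit} $\df(\nu)$ is at least $R_\Phi$, with equality exactly when $\nu$ is uniform. Unlike $\ln Z_\Phi$, the quantity $R_\Phi$ does not change when we add free variables or split every value into equally many copies.

\begin{definition}
A \emph{$\rho$-approximate counter} outputs a number $\widehat R$ with $\widehat R\le R_\Phi\le\rho\widehat R$. A \emph{$\rho$-approximate sampler} outputs a solution whose law $\nu$ satisfies $\df(\nu)\le\rho R_\Phi$.
\end{definition}

A $1$-approximate sampler is an exact uniform sampler. Our algorithms work under the following condition.

\begin{condition}\label{cond}
$\Phi$ is a linear CSP formula with $\e p(D+1)\le1$.
\end{condition}

For an integer $t\ge2$, define
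\begin{equation}\label{eq:rho}
\eta_t=\begin{cases}\dfrac{2D(2pD)^t}{(t+1)!}&\text{if }t<k,\\[2mm]0&\text{if }t\ge k,\end{cases}
\qquad\qquad
\rho_\Phi=\e^{12p(D+1)}\cdot\min_{t\ge2}\,(t+\eta_t).
\end{equation}
Note that $\eta_t\le2(2pD^{1+1/t})^t/(t+1)!$. Hence $\rho_\Phi\le t+\varepsilon$ as soon as $pD^{1+1/t}$ is below a constant depending only on $t$ and $\varepsilon$.

\begin{theorem}[counting]\label{thm:count}
Under Condition~\ref{cond}, there is a deterministic $\rho_\Phi$-approximate counter running in polynomial time.
\end{theorem}

\begin{theorem}[sampling]\label{thm:sample}
Under Condition~\ref{cond}, there is a $\rho_\Phi$-approximate sampler running in expected polynomial time. Moreover, it outputs each solution with probability at most $\exp(\rho_\Phi R_\Phi)/|\cQ|$.
\end{theorem}

In both theorems the degree of the polynomial is an absolute constant. The matching lower bound comes from hypergraph vertex cover.

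\begin{theorem}[hardness]\label{thm:hard}
Fix an integer $t\ge2$, an exponent $1<\alpha<1+\frac1{t-1}$, and $\varepsilon,p_0\in(0,1)$. Consider linear atomic formulas of width $t$ with $pD^\alpha\le1$ and $p\le p_0$. Suppose that they admit a $(t-\varepsilon)$-approximate counter (with bounded error) or sampler running in expected polynomial time. Then the minimum size of a vertex cover of a $t$-uniform hypergraph can be approximated within $t-\varepsilon/4$ in randomized polynomial time.
\end{theorem}

Khot and Regev~\cite{KR08} showed that, under the Unique Games Conjecture (UGC), it is $\mathbf{NP}$-hard to approximate this vertex cover problem within any constant less than $t$. Karthik and Minzer~\cite{KM26} proved the same unconditionally for $t\ge4$. A proof of the UGC has also been announced~\cite{OAI26}.

\begin{corollary}[the staircase]\label{cor:stair}
Let $1<\alpha<2$, suppose that $1/(\alpha-1)$ is not an integer, and put
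\[
t=\left\lceil\frac1{\alpha-1}\right\rceil.
\]
For every $\varepsilon\in(0,1)$ there is $p_0>0$ such that the following hold for linear formulas with $pD^\alpha\le1$ and $p\le p_0$.
\begin{itemize}
\item There are polynomial-time $(t+\varepsilon)$-approximate counters and samplers.
\item There is no polynomial-time $(t-\varepsilon)$-approximate counter or sampler, assuming $\mathbf{NP}\not\subseteq\mathbf{BPP}$ and, when $t\le3$, the UGC.
\end{itemize}
\end{corollary}

\begin{proof}
We have $1+1/t<\alpha<1+1/(t-1)$ and $D\le p^{-1/\alpha}$. Thus $p(D+1)$ and $D(pD)^t\le p^{t-(t+1)/\alpha}$ tend to $0$ with $p$. Apply Theorems~\ref{thm:count}--\ref{thm:hard}.
\end{proof}

The resulting picture is as follows. The first entry is due to~\cite{LWY26}, which gives exact sampling and estimates $R_\Phi$ to any additive accuracy.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
\text{exponent }\alpha&(2,\infty)&(\frac32,2)&(\frac43,\frac32)&(\frac54,\frac43)&\cdots\\\hline
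\text{optimal factor}&1&2&3&4&\cdots
\end{array}
\]

\begin{remark}[the existence threshold]
Under Condition~\ref{cond} we have $2pD\le1$. Taking the least $t\ge2$ with $(t+1)!\ge2D$ gives $\rho_\Phi=O(\log D/\log\log D)$ as $D\to\infty$, throughout the regime~\eqref{eq:lll}. By Theorem~\ref{thm:hard} and~\cite{KM26}, no constant factor is possible in this whole regime unless $\mathbf{NP}\subseteq\mathbf{BPP}$.
\end{remark}

\begin{remark}[linearity]
The lower bounds apply to general CSPs. The algorithms use linearity, and we do not prove matching upper bounds for arbitrary overlaps.
\end{remark}

\subsubsection{Application to binary CSPs}
A formula of width two with at most one constraint on each pair of variables is linear. This class includes graph homomorphisms, list colorings and independent transversals. For these formulas $\eta_2=0$, so we count and sample with factor $2+o(1)$ whenever $pD=o(1)$. Under the UGC, the factor $2$ is optimal for binary CSPs at every exponent $1<\alpha<2$.

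\subsubsection{Application to CNF formulas}
Variables that occur in exactly the same constraints can be merged without changing $p$, $D$ or $R_\Phi$. Call a CNF formula \emph{block-linear} if it is linear after this merging. Our algorithms apply to all such formulas. Conversely, the hard instances of Section~\ref{sec:hard} have domain size a power of two, and writing their values in binary makes them monotone block-linear CNF formulas. So Corollary~\ref{cor:stair} holds for block-linear CNF, and its lower bounds hold for monotone CNF.

\subsection{Technique overview}

We follow the constraint-wise self-reduction of Wang and Yin~\cite{WY24}: counting removes the constraints one at a time, and sampling puts them back. When $pD^2\gg1$, correlations need not decay, and we have no way to estimate the effect of removing a constraint. We therefore use a different step, whose effect can be bounded without this information.

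\subsubsection{Removing a constraint and thinning its values}
Take a random solution and a forbidden assignment $x$ of a constraint $c$. Call the value $x_v$ \emph{blocked} if giving it to $v$ would violate another constraint. If no value of $x$ is blocked, then removing $c$ creates new solutions. If $x_v$ is blocked, we can create new solutions in another way: we \emph{thin} this value, declaring a small part of its probability mass harmless to all constraints.

Our step does both. Let $w_c$ be the current violation probability of $c$. Roughly speaking, the step lowers $R$ by
\[
w_c\cdot\mathbf E\big[\max\{1,\text{ number of blocked values of }x\}\big].
\]
The expectation is taken over a distribution that we cannot access, but it is always at least $1$. This is an analogue, for partition functions, of the local-ratio method of Bar-Yehuda and Even~\cite{BE85}. Their algorithm subtracts from each vertex of an edge the minimum of the vertex weights. Ours subtracts their product.

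\subsubsection{Where the exponents come from}
For $t+1$ values of $x$ to be blocked, $t+1$ different neighbors of $c$ must take part. There are at most $D$ choices of $c$ next to the first neighbor, and each further neighbor contributes a factor $pD$. Such assignments therefore have relative weight $O(D(pD)^t)$. This is negligible when $pD^{1+1/t}$ is small.

\subsubsection{Sampling by reversal}
The sampler undoes the steps and repairs any violations that appear. It usually resamples a violated constraint. For a value that is likely to be blocked, it resamples only the variable carrying that value. We bound the probability mass that can flow into each solution, in the manner of the backward-looking analyses of~\cite{AI16,AIS19}. This bounds every output probability, and thereby also gives the upper bound on $R$ needed for counting.

\section{Preliminaries and notations}

\subsection{Basic notation}
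Within a set of constraints, $N(c)$ denotes the other constraints whose scopes meet $\vbl(c)$, and $N[c]=N(c)\cup\{c\}$. We fix an order on the constraints. For nonnegative measures on a finite set, $\nu\le M\pi$ means that $\nu(Y)\le M\pi(Y)$ for every $Y$. This relation is preserved when the same Markov kernel is applied to both sides.

If $\nu$ is a distribution supported on $S\subseteq\cQ$ and $f$ is a real function, then Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
\mathbf E_\nu[f]\le\df(\nu)+\ln\sum_{Y\in S}\cP(Y)\,\e^{f(Y)}.
\end{equation}

\subsection{Resampling}
In this subsection, $\pi$ is any product distribution on a finite space, with smallest point probability $\pi_{\min}>0$. To \emph{resample} a set of variables is to redraw them independently from $\pi$.

\begin{lemma}\label{lem:resample}
Let $A$ be an event determined by a set $I$ of variables, and let $\nu\le M\pi$ be a measure supported on $A$. Resampling $I$ transforms $\nu$ into a measure that is at most $M\pi(A)\cdot\pi$.
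\end{lemma}

\begin{proof}
The assignments in $A$ that agree with $Y$ outside $I$ have total mass at most $M\pi(A)\pi(Y_{V\setminus I})$. Each of them moves to $Y$ with probability $\pi(Y_I)$.
\end{proof}

Now consider constraints with dependency degree at most $D$ and violation probabilities at most $p$ under $\pi$, and assume~\eqref{eq:lll}. We use Moser's recursive procedure~\cite{Mos09}.
\begin{itemize}
\item $\Fix(c)$: resample $\vbl(c)$. Then, while $N[c]$ contains a violated constraint, call $\Fix$ on the smallest one.
\item $\Clean$: while some constraint is violated, call $\Fix$ on the smallest one.
\end{itemize}
Put
\[
\kappa=\e^{2\e p(D+1)}-1.
\]
The next lemma is the usual forest count for this procedure (compare~\cite{Mos09,AI16}), in the form that we need.

\begin{lemma}\label{lem:clean}
Let $U$ be a set of at most $2(D+1)$ constraints.
\begin{enumerate}
\item From any assignment that violates only constraints in $U$, $\Clean$ reaches a solution after $O(D\log(2/\pi_{\min}))$ resamplings in expectation.
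\item Start $\Clean$ from a measure $\nu\le M\pi$ supported on such assignments. The runs that resample at least once and end at $Y$ have total mass at most $\kappa M\pi(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a completed call of $\Fix$ resampled a variable of a constraint $c'$. The subcall that last did so returned with $c'$ satisfied, and the variables of $c'$ did not change afterwards. Hence a completed call satisfies its own constraint and creates no new violation.

It follows that, in the recursion forest of any finite initial part of a run, the roots are an increasing sequence in $U$, and the children of a node $c$ are an increasing sequence in $N[c]$. The forest determines the sequence of resamplings.

If $\lambda(1+\xi)^{D+1}\le\xi$, induction on the height shows that the sum of $\lambda^{|T|}$ over such trees $T$ with a given root is at most $\xi$. The sum over such forests, including the empty one, is then at most $(1+\xi)^{2(D+1)}$.

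By Lemma~\ref{lem:resample}, the runs that begin with a given sequence of $L$ resamplings produce, after these resamplings, a measure at most $Mp^L\pi$. By~\eqref{eq:lll} we may take $\lambda=p$ and $\xi=\e p$. Since $(1+\e p)^{2(D+1)}-1\le\kappa$, this proves (2).

For (1), the inequality $\ln(1+u)\le u-u^2/6$ on $[0,1]$ gives $(1+1/D)^D\le\e^{1-1/(6D)}$. So we may also take $\lambda=p\,\e^{1/(6D)}$ and $\xi=1/D$. A point mass is at most $\pi/\pi_{\min}$, and $(1+1/D)^{2(D+1)}\le16$. The probability of at least $L$ resamplings is therefore at most $16\,\e^{-L/(6D)}/\pi_{\min}$.
\end{proof}

\section{Constraint-wise elimination with thinning}\label{sec:elim}

In this section we define the estimate $\widehat R$ and prove that $\widehat R\le R_\Phi$. We also bound a score that will control the sampler. Condition~\ref{cond} is assumed throughout.

\subsection{The elimination procedure}

\begin{definition}[stage]
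A \emph{stage} is a pair $(\cE,z)$, where $\cE\subseteq\cC$ and $0\le z(v,a)\le1/q_v$ for all $v\in V$ and $a\in Q_v$. In its product distribution, variable $v$ has state $(a,\on)$ with probability $z(v,a)$ and state $(a,\off)$ with probability $1/q_v-z(v,a)$. A constraint $c\in\cE$ is violated if all its variables are on and their values form an element of $F_c$. We write $P(\cE,z)$ for the probability that no constraint of $\cE$ is violated.
\end{definition}

States of probability zero are discarded. The original formula is the stage with $\cE=\cC$ and $z(v,a)=1/q_v$.

Fix a stage and $c\in\cE$. For an assignment $x$ to $\vbl(c)$, let
\[
w_c(x)=\prod_{v\in\vbl(c)}z(v,x_v),\qquad w_c=\sum_{x\in F_c}w_c(x).
\]
Thus $w_c\le p$ is the violation probability of $c$ at this stage.

\begin{definition}[loads and scores]\label{def:score}
For $v\in\vbl(c)$ and $a\in Q_v$, the \emph{load} of $(v,a)$ is
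\[
\ell_c(v,a)=\sum_{\substack{c'\in\cE\setminus\{c\}\\ v\in\vbl(c')}}\ \sum_{\substack{x\in F_{c'}\\ x_v=a}}\ \prod_{u\in\vbl(c')\setminus\{v\}}z(u,x_u).
\]
The pair $(v,a)$ is \emph{heavy} if $\ell_c(v,a)\ge1/2$, and \emph{light} otherwise. For $x\in F_c$, let $h_c(x)$ be the number of heavy pairs $(v,x_v)$, and let $L_c(x)$ be the total load of the light pairs $(v,x_v)$. Put
\[
B_c(x)=\max\{1,h_c(x)\}+L_c(x),\qquad s_c=\frac1{w_c}\sum_{x\in F_c}w_c(x)B_c(x).
\]
We call $s_c$ the \emph{score} of $c$, and set $s_c=0$ if $w_c=0$.
\end{definition}

In words, the load is the expected number of other constraints through $v$ that are violated when $v$ has state $(a,\on)$.

To keep all numbers short, we round to multiples of $1/K$, where $K=|\cQ|^2\sum_{c\in\cC}|F_c|$.

\begin{algo}[elimination]\label{alg:elim}
Start with $\cE=\cC$ and $z(v,a)=1/q_v$. For $j=1,\dots,|\cC|$, perform the following round.
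\begin{enumerate}
\item Choose $c\in\cE$ with the smallest score.
\item For $x\in F_c$, put $\widehat w_c(x)=\lfloor Kw_c(x)\rfloor/K$. Record
\[
s_j=s_c,\qquad w_j=w_c,\qquad \widehat w_j=\sum_{x\in F_c}\widehat w_c(x).
\]
\item For all $v\in\vbl(c)$ and $a\in Q_v$, subtract from $z(v,a)$ the amount
\[
\delta(v,a)=\sum_{x\in F_c:\,x_v=a}\widehat w_c(x).
\]
\item Remove $c$ from $\cE$.
\end{enumerate}
Output $\widehat R=\frac1{1+p}\sum_j\widehat w_j$.
\end{algo}

Since $\sum_bz(u,b)\le1$ for every $u$, we have $\delta(v,a)\le z(v,a)$. So each round produces a stage. All values of $z$ are multiples of $1/K$, and only pairs occurring in the input lists ever change. As $\log K$ is polynomial in the input size, the algorithm runs in polynomial time.

Rounding loses at most $|\cQ|^{-2}$ in total. It loses nothing in the first round, so $\widehat w_1\ge1/|\cQ|$. Also $p\ge1/|\cQ|$. Therefore
\begin{equation}\label{eq:round}
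\sum_jw_j\le(1+p)\sum_j\widehat w_j=(1+p)^2\widehat R.
\end{equation}

\subsection{A common space for consecutive stages}\label{sec:common}

Fix a round that removes $c$ and changes $(\cE,z)$ into $(\cE',z')$. Put $\delta(v,a)=0$ for $v\notin\vbl(c)$. Let $\pi$ be the product distribution in which $v$ has the states
\[
(a,\on),\quad(a,\md),\quad(a,\off)
\]
with respective probabilities $z'(v,a)$, $\delta(v,a)$ and $1/q_v-z(v,a)$. Reading $\md$ as $\on$ gives the stage before the round. Reading $\md$ as $\off$ gives the stage after it.

A variable is \emph{live} if its state is $\on$ or $\md$. In this space, a constraint of $\cE$ is \emph{violated} if all its variables are live and their values are forbidden. Let $S$ be the set of assignments with no violated constraint. Let $S'$ be the set of assignments that satisfy the later stage when $\md$ is read as $\off$. Then
\[
S\subseteq S',\qquad \pi(S)=P(\cE,z),\qquad\pi(S')=P(\cE',z').
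\]

\begin{definition}[blocked pairs]
Let $v\in\vbl(c)$. The pair $(v,a)$ is \emph{blocked} in an assignment $Y$ if there are a constraint $c'\in\cE\setminus\{c\}$ containing $v$ and an $x\in F_{c'}$ with $x_v=a$, such that every $u\in\vbl(c')\setminus\{v\}$ is live in $Y$ with value $x_u$.
\end{definition}

Linearity gives two facts.
\begin{enumerate}
\item[(B1)] Whether $(v,a)$ is blocked depends only on the variables outside $\vbl(c)$.
\item[(B2)] If the variables of $c$ are live with values $x$, then some constraint of $N(c)$ is violated if and only if some pair $(v,x_v)$ is blocked.
\end{enumerate}
We will also use the following identity, which holds for every function $f$ on pairs:
\begin{equation}\label{eq:marginal}
\sum_{v\in\vbl(c)}\sum_{a\in Q_v}\delta(v,a)f(v,a)=\sum_{x\in F_c}\widehat w_c(x)\sum_{v\in\vbl(c)}f(v,x_v).
\end{equation}

\subsection{Every round creates solutions}

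\begin{lemma}\label{lem:gain}
In round $j$ we have $P(\cE',z')\ge(1+\widehat w_j)P(\cE,z)$. Consequently $\widehat R\le R_\Phi$.
\end{lemma}

\begin{proof}
We construct disjoint subsets of $S'\setminus S$.

For $v\in\vbl(c)$ and $a\in Q_v$, let $S_{v,a}$ be the set of $Y\in S$ in which $(v,a)$ is blocked. Let $A_{v,a}$ consist of the assignments obtained from members of $S_{v,a}$ by giving $v$ the state $(a,\md)$. Such an assignment violates a constraint other than $c$, and all its violated constraints contain $v$. Hence it lies in $S'\setminus S$. The projection of $S_{v,a}$ to the other variables has probability at least $\pi(S_{v,a})$, so
\[
\pi(A_{v,a})\ge\delta(v,a)\,\pi(S_{v,a}).
\]

For $x\in F_c$, let $S_x$ be the set of $Y\in S$ in which no pair $(v,x_v)$ is blocked. Let $A_x$ consist of the assignments obtained from members of $S_x$ by giving the variables of $c$ any live states with values $x$. By (B1) and (B2), such an assignment violates $c$ and nothing else. Hence it lies in $S'\setminus S$, and the same projection argument gives
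\[
\pi(A_x)\ge w_c(x)\,\pi(S_x).
\]

These sets are pairwise disjoint. Different sets $A_x$ prescribe different values, as do different sets $A_{v,a}$ with the same $v$. Members of $A_x$ violate only $c$, while members of $A_{v,a}$ violate another constraint. Finally, a member of both $A_{v,a}$ and $A_{u,b}$, with $u\ne v$, would violate a constraint other than $c$ containing both $u$ and $v$. This contradicts linearity.

For each $x\in F_c$, the set $S$ is the union of $S_x$ and the sets $S_{v,x_v}$. Using~\eqref{eq:marginal} and $\widehat w_c(x)\le w_c(x)$, we get
\[
\pi(S'\setminus S)\ge\sum_{x\in F_c}\widehat w_c(x)\Big(\pi(S_x)+\sum_{v\in\vbl(c)}\pi(S_{v,x_v})\Big)\ge\widehat w_j\,\pi(S).
\]

The first stage has $P=\e^{-R_\Phi}$ and the last has $P=1$. Thus $R_\Phi\ge\sum_j\ln(1+\widehat w_j)$. Since $\widehat w_j\le p$, each summand is at least $\widehat w_j/(1+p)$.
\end{proof}

\subsection{Some constraint has a small score}

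\begin{lemma}\label{lem:score}
For every integer $t\ge2$ and every round $j$, we have $s_j\le t+\eta_t$.
\end{lemma}

\begin{proof}
We may assume that $w_c>0$ for all $c\in\cE$. Let $E_{t+1}$ be the elementary symmetric polynomial of degree $t+1$. For every vector $b$ with entries in $[0,1]$,
\begin{equation}\label{eq:sym}
\sum_vb_v\le t+E_{t+1}(b).
\end{equation}
Indeed, both sides are affine in each coordinate, so it suffices to check vectors of zeros and ones. For a vector with $i$ ones, the inequality reads $i\le t+\binom i{t+1}$.

Fix $c\in\cE$. For an assignment $x$ to $\vbl(c)$, let $b(x)$ have entries $b_v(x_v)=\min\{1,2\ell_c(v,x_v)\}$. Consider $x\in F_c$. If $h_c(x)\ge1$, then $B_c(x)\le\sum_vb_v(x_v)$. Otherwise $B_c(x)=1+\frac12\sum_vb_v(x_v)$. In either case, by~\eqref{eq:sym} and $t\ge2$,
\[
B_c(x)\le\max\Big\{2,\sum_vb_v(x_v)\Big\}\le t+E_{t+1}(b(x)).
\]
If $t\ge k$, the last term vanishes and the lemma follows.

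For $t<k$, put $\beta_v=\sum_az(v,a)b_v(a)$. Each neighbor of $c$ contains exactly one variable of $c$, so
\[
\sum_{v\in\vbl(c)}\beta_v\le2\sum_{v\in\vbl(c)}\sum_az(v,a)\ell_c(v,a)=2\sum_{c'\in N(c)}w_{c'}\le2pD.
\]
Extend the sum over $F_c$ to all assignments to $\vbl(c)$, and use $\sum_az(v,a)\le1$. This gives
\[
\sum_{x\in F_c}w_c(x)E_{t+1}(b(x))\le E_{t+1}(\beta)\le\frac{(\sum_v\beta_v)^{t+1}}{(t+1)!}\le\frac{2(2pD)^t}{(t+1)!}\sum_{c'\in N(c)}w_{c'}.
\]
When we sum over $c$, each $w_{c'}$ occurs at most $D$ times on the right. Hence
\[
\sum_{c\in\cE}s_cw_c\le(t+\eta_t)\sum_{c\in\cE}w_c,
\]
and the smallest score is at most $t+\eta_t$.
\end{proof}

\section{Counting and sampling by reversing the elimination}

Theorems~\ref{thm:count} and~\ref{thm:sample} both follow from Lemma~\ref{lem:gain} and the next statement.

\begin{theorem}\label{thm:reverse}
Under Condition~\ref{cond}, one can generate in expected polynomial time a solution of $\Phi$ whose law $\nu$ satisfies $\nu\le\exp(\rho_\Phi\widehat R)\cdot\cP$.
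\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:sample}]
Summing the inequality of Theorem~\ref{thm:reverse} over all solutions gives $R_\Phi\le\rho_\Phi\widehat R$. Lemma~\ref{lem:gain} gives $\widehat R\le R_\Phi$. So Algorithm~\ref{alg:elim} is the required counter. These inequalities also give $\nu(Y)\le\exp(\rho_\Phi R_\Phi)/|\cQ|$ for every $Y$, and hence $\df(\nu)\le\rho_\Phi R_\Phi$.
\end{proof}

\subsection{Undoing one round}

Fix a round, with the notation $c,\pi,S,S'$ of Section~\ref{sec:common}. Loads, and the terms heavy and light, refer to $c$ at the stage $(\cE,z)$ before the round. All resamplings use $\pi$, and ties are broken in a fixed order.

\begin{algo}[$\Repair$]
The input is an assignment $X\in S'$. If $X\in S$, return it. Otherwise perform the first applicable \emph{opening move} below.
\begin{enumerate}
\item If some $v$ has state $(a,\md)$, where $(v,a)$ is heavy and blocked, resample $v$ alone.
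\item If some constraint $c'\ne c$ is violated, resample $\vbl(c')$.
\item Otherwise only $c$ is violated. Resample $\vbl(c)$.
\end{enumerate}
Then run $\Clean$ on the constraints $\cE$ and return the result.
\end{algo}

\begin{lemma}\label{lem:repair}
$\Repair$ returns an element of $S$ in expected polynomial time. If the law of its input is at most $M\pi$, then the law of its output is at most
\[
M\big(1+(1+2\kappa)s_cw_c\big)\cdot\pi.
\]
\end{lemma}

\begin{proof}
Suppose that $X\in S'$ violates $c'\ne c$. Then some variable $v$ of $c'$ has a state $(a,\md)$. This $v$ is the unique variable shared by $c'$ and $c$, and $(v,a)$ is blocked. In particular, $X$ violates only constraints of $N[c]$. Also, whenever move (2) is applied to $c'$, the pair $(v,a)$ is light.

After the opening move, every violated constraint lies in $N[c]$, or in $N[c]\cup N[c']$ in case (2). So Lemma~\ref{lem:clean} applies to the rest of the run. Since $\pi_{\min}\ge K^{-n}$, the expected running time is polynomial.

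We now group the runs by their opening move. Each group has an event that holds before the move and is determined by the resampled variables.
\begin{itemize}
\item Move (1) has a group for each heavy pair $(v,a)$. Its event is that $v$ has state $(a,\md)$, and has probability $\delta(v,a)$.
\item Move (2) has a group for each $c'\in N(c)$. Its event is that $c'$ is violated and the shared variable $v$ has a state $(a,\md)$ with $(v,a)$ light. The probabilities of these events sum to $\sum_{(v,a)\text{ light}}\delta(v,a)\ell_c(v,a)$.
\item Move (3) has a group for each $x\in F_c$. Its event is that the variables of $c$ are live with values $x$, and has probability $w_c(x)$.
\end{itemize}
By Lemma~\ref{lem:resample}, a group with event $A$ has measure at most $M\pi(A)\cdot\pi$ after its opening move. Fix $Y\in S$. Three kinds of runs end at $Y$.

\smallskip
\emph{Runs with no resampling.} They have mass at most $M\pi(Y)$.

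\smallskip
\emph{Runs consisting of the opening move alone.} Moves (1) and (3) change only variables of $c$. By (B1), they do not change which pairs are blocked. So the group of a heavy pair $(v,a)$ contributes only if $(v,a)$ is blocked in $Y$. By (B2), the group of $x$ contributes only if no pair $(v,x_v)$ is blocked in $Y$.

Let $i(x)$ be the number of heavy pairs $(v,x_v)$ that are blocked in $Y$. By~\eqref{eq:marginal} and $\widehat w_c(x)\le w_c(x)$, these runs have mass at most
\[
M\pi(Y)\sum_{x\in F_c}w_c(x)\Big(i(x)+L_c(x)+\mathbf 1[i(x)=0]\Big)\le M\pi(Y)\,s_cw_c.
\]
Here we used $i(x)+\mathbf 1[i(x)=0]\le\max\{1,h_c(x)\}$.

\smallskip
\emph{Runs in which $\Clean$ resamples.} Apply Lemma~\ref{lem:clean}(2) to each group. By~\eqref{eq:marginal} again, these runs have mass at most
\[
\kappa M\pi(Y)\sum_{x\in F_c}w_c(x)\big(h_c(x)+L_c(x)+1\big)\le2\kappa M\pi(Y)\,s_cw_c.
\]

Adding the three bounds proves the lemma.
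\end{proof}

\subsection{The sampler}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
Run Algorithm~\ref{alg:elim} and store its stages. The last stage has no constraints. Draw an assignment from its product distribution, and undo the rounds in reverse order, each in three steps.
\begin{enumerate}
\item Independently for each variable $v$ in a state $(a,\off)$, change the state to $(a,\md)$ with probability $\delta(v,a)/(1/q_v-z'(v,a))$.
\item Apply $\Repair$.
\item Replace every $\md$ by $\on$.
\end{enumerate}
The first step maps the product distribution of the later stage to $\pi$, and maps its solutions into $S'$. The third step maps $\pi$ to the product distribution of the earlier stage, and maps $S$ to its solutions. All random choices have rational probabilities of polynomial bit length, so the expected running time is polynomial.

Suppose that the current law is at most $M$ times the product distribution of its stage. By Lemma~\ref{lem:repair}, undoing round $j$ multiplies $M$ by at most $1+(1+2\kappa)s_jw_j$. Initially $M=1$. At the end we hold a solution of $\Phi$ with law $\nu\le M\cP$. By Lemma~\ref{lem:score} and~\eqref{eq:round},
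\[
\ln M\le(1+2\kappa)\sum_js_jw_j\le(1+2\kappa)(1+p)^2\min_{t\ge2}(t+\eta_t)\cdot\widehat R.
\]
Finally, $1+2\kappa\le(1+\kappa)^2=\e^{4\e p(D+1)}$ and $(1+p)^2\le\e^{p(D+1)}$. Since $4\e+1<12$, we obtain $\ln M\le\rho_\Phi\widehat R$.
\end{proof}

\section{Hardness beyond each threshold}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. As in classical reductions for approximate counting (see~\cite{DFJ02}), we replace each vertex by a large block and join the blocks at random. A constraint will be violated with probability $q^{-t}$. Degree slightly above $q^{t-1}$ then suffices to encode a vertex cover, which gives the exponent $t/(t-1)$.

\subsection{The construction}

Let $\mathcal H$ be a $t$-uniform hypergraph with vertex set $[n]$, with $m\ge1$ edges, and with minimum vertex cover size $\tau\ge1$. In this section $n$ refers to $\mathcal H$. Let $r\ge3$ be a constant integer and $q$ a power of two, both to be chosen later. Put
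\[
\gamma=\frac{1+\ln r}{r},\qquad d=2nr^tq^{t-1},\qquad\Lambda=40(mdt)^2,\qquad N=q\Lambda.
\]

For each vertex of $\mathcal H$, create a block of $N$ variables with domain $[q]$. For each edge, create $dN$ constraints independently. Each of them picks one uniformly random variable from each of the $t$ blocks of the edge, and forbids these variables from all taking the value $1$. Call this formula $\Phi_0$. Obtain $\Phi$ by deleting every constraint that shares two or more variables with another constraint of $\Phi_0$. Then $\Phi$ is linear and atomic.

A block is \emph{sparse} in an assignment $Y$ if at most $\Lambda/r$ of its variables have value $1$. Let $T(Y)$ be the set of vertices with sparse blocks if this set is a vertex cover of $\mathcal H$, and let $T(Y)=[n]$ otherwise. Thus $T(Y)$ is always a vertex cover.

\begin{lemma}\label{lem:hard}
If $q$ exceeds a constant depending only on $t$, then with probability at least $7/10$ the following all hold.
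\begin{enumerate}
\item $\Phi$ has $p=q^{-t}$ and $D\le2tmd$.
\item $R_\Phi\le(1+2/q)\Lambda\tau$.
\item Every distribution $\nu$ on solutions of $\Phi$ satisfies
\[
(1-\gamma)\Lambda\cdot\mathbf E_\nu|T(Y)|\le\df(\nu)+\Lambda/q.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We identify three events, each of which fails with probability at most $1/10$.

First, the degree of a variable in $\Phi_0$ is a sum of independent indicators with mean at most $md$. It exceeds $2md$ with probability at most $\e^{-md/3}$. There are $nN\le40t^2(md)^4$ variables, and $md\ge q$. So for large $q$, with probability at least $9/10$, all degrees are at most $2md$.

Second, two given constraints share at least two variables with probability at most $t^2/N^2$. The expected number of deleted constraints is therefore at most $(mdt)^2=\Lambda/40$. With probability at least $9/10$, at most $\Lambda/4$ are deleted. These two events imply (1).

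Third, let $\mathcal B$ be the set of assignments whose sparse blocks do not form a vertex cover and which violate at most $\Lambda/4$ constraints of $\Phi_0$. Fix an assignment $Y$ and an edge with no sparse block in $Y$. The number $J$ of constraints of this edge violated by $Y$ is binomial, with mean at least $dN(rq)^{-t}=2n\Lambda$. Hence
\[
\Pr[J\le\Lambda/4]\le\e^{\Lambda/4}\,\mathbf E[\e^{-J}]\le\exp\big(\Lambda/4-2(1-1/\e)n\Lambda\big)\le\e^{-n\Lambda}.
\]
By Markov's inequality, $\cP(\mathcal B)\le10\,\e^{-n\Lambda}$ with probability at least $9/10$.

Assume now that all three events hold. An assignment is a solution if the value $1$ does not occur in the blocks of a minimum vertex cover. Thus $R_\Phi\le-N\tau\ln(1-1/q)\le(1+2/q)\Lambda\tau$, which is (2).

Under $\cP$, the number $I$ of ones in a block is binomial with mean $\Lambda$. So the blocks are sparse independently, each with probability at most
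\[
r^{\Lambda/r}\,\mathbf E[r^{-I}]\le\exp\Big(\frac{\Lambda\ln r}r-\Lambda\Big(1-\frac1r\Big)\Big)=\e^{-(1-\gamma)\Lambda}.
\]
A solution of $\Phi$ violates at most $\Lambda/4$ constraints of $\Phi_0$. Hence either its sparse blocks form a vertex cover, or it lies in $\mathcal B$. Summing over the at most $2^n$ vertex covers gives
\[
\sum_{Y\text{ solves }\Phi}\cP(Y)\,\e^{(1-\gamma)\Lambda|T(Y)|}\le2^n+\e^{n\Lambda}\cP(\mathcal B)\le2^n+10.
\]
Since $\ln(2^n+10)\le n+3\le\Lambda/q$, statement (3) follows from~\eqref{eq:gibbs}.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:hard}(1),
\[
pD^\alpha\le(4tmnr^t)^\alpha\,q^{\alpha(t-1)-t}.
\]
The exponent of $q$ is negative. Choose $r$ so that $\gamma$ is sufficiently small in terms of $t$ and $\varepsilon$. Then choose $q$, bounded by a polynomial in $mn$, so that $pD^\alpha\le1$, $p\le p_0$, and $1/q$ is sufficiently small. The construction takes polynomial time. Assume that the conclusions of Lemma~\ref{lem:hard} hold.

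Taking $\nu$ uniform in (3), and using $|T(Y)|\ge\tau\ge1$, gives
\[
(1-\gamma-1/q)\Lambda\tau\le R_\Phi\le(1+2/q)\Lambda\tau.
\]
So a $(t-\varepsilon)$-approximate counter determines $\tau$ within a factor $t-\varepsilon/2$.

If $Y$ is the output of a $(t-\varepsilon)$-approximate sampler, then (2) and (3) give
\[
\mathbf E|T(Y)|\le\frac{(t-\varepsilon)(1+2/q)+1/q}{1-\gamma}\,\tau\le(t-\varepsilon/2)\,\tau.
\]
By Markov's inequality, $T(Y)$ is a vertex cover of size at most $(t-\varepsilon/4)\tau$ with probability at least $\varepsilon/(4t)$.

In both cases we cut off runs at a sufficiently large polynomial time bound and repeat independently. We take medians for the counter, and the smallest cover found for the sampler.
\end{proof}

\section{Conclusion and open problems}

For linear CSPs, the optimal factor for approximating the logarithm of the solution density rises by one each time the exponent of $D$ falls below a number of the form $1+1/t$. The same holds for the entropy deficit of an efficient sampler. The algorithms need no decay of correlations, so they continue to work up to the existence threshold.

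Three questions remain.
\begin{itemize}
\item Does Corollary~\ref{cor:stair} hold without linearity? With larger overlaps, several values can be blocked jointly although none is blocked alone, and Lemma~\ref{lem:gain} does not account for this.
\item How does the optimal factor move from $t$ to $t+1$ when $pD^{1+1/t}$ is a constant? Formula~\eqref{eq:rho} gives only an upper bound.
\item How fast does the optimal factor grow with $D$ under $\e p(D+1)\le1$? We have shown that it is $O(\log D/\log\log D)$, and unbounded unless $\mathbf{NP}\subseteq\mathbf{BPP}$.
\end{itemize}

\end{document}
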